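\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\cL{\mathcal{L}}
\def\cX{\mathcal{X}}
\def\ep{\varepsilon}
\renewcommand{\bar}[1]{\overline{#1}}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Spacings between roots of congruences]{Poisson spacings between the roots \\ of a polynomial congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an integer polynomial of degree at least two with no repeated root.
We prove that, for almost all moduli $q$ for which $f(\nu)\equiv 0\pmod q$ is soluble, the gaps between consecutive solutions are asymptotically exponentially distributed, and the correlations of every order are those of a Poisson process.
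We also show that the solutions are equidistributed in all intervals down to nearly the length of the mean gap.
Both results hold for general sets built by the Chinese remainder theorem from local sets of bounded size.
For such sets they refine the equidistribution theorem of Kowalski and Soundararajan to the finest scale.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{normalized root} of a polynomial $f\in\Z[x]$ modulo $q$ is a point $\nu/q\in\R/\Z$ with
\[
	f(\nu)\equiv 0\pmod q.
\]
Let $\rho(q)$ denote the number of these points.
Hooley \cite{Hooley:roots} proved that if $f$ is irreducible of degree at least two, then the normalized roots to all moduli $q\le X$, taken together, become equidistributed as $X\to\infty$.
It is now known that a typical modulus already has this property on its own.
Kowalski and Soundararajan \cite{KS} showed that the discrepancy of the normalized roots modulo $q$, averaged over those $q\le X$ with $\rho(q)\ge1$, is bounded by a small negative power of $\log X$.
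In a related direction, Cri\c san and Pollack \cite{CP} showed that the least root is at most $q/(\log q)^{c}$ for almost all such $q$, for some $c=c(f)>0$.

The next question is how the roots are distributed at the scale of the mean gap $1/\rho(q)$.
For several other sets defined through the Chinese remainder theorem, the spacings are known to be those of random points.
This was proved for reduced residues by Hooley \cite{Hooley:gaps}, and for squares modulo highly composite squarefree numbers by Kurlberg and Rudnick \cite{KR}.
Granville and Kurlberg \cite{GK} gave a general criterion and applied it to value sets of polynomials.
These arguments start from local sets which are large and already well distributed modulo each prime.
They do not apply to roots, of which there are only boundedly many modulo each prime.

In this paper we determine the spacing statistics of the roots to almost all moduli, in every degree.
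We say that a property holds for \emph{almost all} $q$ if, among the $q\le X$ with $\rho(q)\ge 1$, the proportion for which it fails tends to $0$ as $X\to\infty$.
The proportion may be computed either by counting each $q$ once or by counting it $\rho(q)$ times, and our results hold in both senses.

Write $\rho=\rho(q)$, list the normalized roots as $0\le\theta_1<\dots<\theta_\rho<1$, and put $\theta_{\rho+1}:=\theta_1+1$.
The distribution function of the rescaled gaps is
\[
	G_q(t):=\frac1\rho\,\#\left\{1\le i\le\rho:\ \rho\,(\theta_{i+1}-\theta_i)\le t\right\}.
\]
Our first theorem is a consequence of Theorem~\ref{thm:main} below.

\begin{theorem}\label{thm:gaps}
Suppose that $f\in\Z[x]$ has degree at least two and no repeated root, and let $\ep>0$. Then for almost all $q$ we have
\[
	\sup_{t\ge0}\left|G_q(t)-(1-e^{-t})\right|\le\ep.
\]
\end{theorem}

\begin{remark}
Exceptional moduli exist even when $\rho(q)$ is large.
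Take $f(x)=x(x-1)$ and distinct large primes $p_1,\dots,p_k$.
By Dirichlet's theorem there is a further prime $P$ such that $q=Pp_1\cdots p_k$ satisfies $q/p_j\equiv1\pmod{p_j}$ for all $j$.
Then all $2^{k+1}$ normalized roots lie within $1/q+\sum 1/p_j$ of zero.
\end{remark}

Very little about polynomials enters the proof, so we work in a setting like that of \cite{KS}.
For each prime power $p^v$, let $A_{p^v}$ be a subset of $\Z/p^v\Z$.
Let $A_q$ be the set of residues modulo $q$ which reduce into $A_{p^v}$ whenever $p^v\parallel q$, and let $\rho(q):=\#A_q$.
We assume that there are constants $d\ge2$ and $\delta>0$ such that
\begin{equation}\label{eq:hyp}
	\rho(p^v)\le d\quad\text{for all }p^v,
	\qquad\qquad
	\sum_{\substack{p\le y\\ \rho(p)\ge2}}\log p\ge\delta y\quad\text{for all large }y.
\end{equation}
For the roots of a polynomial as in Theorem~\ref{thm:gaps}, the first condition follows from Hensel's lemma.
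The second follows from the positive density of the primes which split completely in the splitting field.

For $r\ge2$ and a compactly supported function $U$ on $\R^{r-1}$, define the $r$-level correlation
\begin{equation}\label{eq:def-corr}
	R_r(q;U):=\frac1\rho\sum_{\substack{\nu_1,\dots,\nu_r\in A_q\\ \text{distinct}}}
	U_\rho\left(\frac{\nu_2-\nu_1}{q},\dots,\frac{\nu_r-\nu_1}{q}\right),
\end{equation}
where $U_\rho(t):=\sum_{m\in\Z^{r-1}}U(\rho(t+m))$.
The main theorem states that all of these correlations are Poissonian.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}. Let $r\ge2$, let $U\in C_c^\infty(\R^{r-1})$ be real valued, and let $\ep>0$. Then for almost all $q$ we have
\[
	\left|R_r(q;U)-\int_{\R^{r-1}}U(t)\,dt\right|\le\ep.
\]
\end{theorem}

\begin{remark}
Theorems~\ref{thm:gaps} and~\ref{thm:main} concern one modulus at a time.
One can instead pool the roots to all moduli $q\le X$.
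For quadratic congruences the pooled statistics were studied by Marklof and Welsh \cite{MW}, and they are not Poissonian.
We prove nothing about the pooled statistics here.
\end{remark}

The correlations describe $A_q$ near a typical point. The same tools give a result which holds at every point.

\begin{theorem}\label{thm:arcs}
Assume \eqref{eq:hyp} and let $0<\ep<1$. Then for almost all $q$, every arc $I\subseteq\R/\Z$ of length $|I|\ge\rho(q)^{-1+\ep}$ satisfies
\[
	\Big|\#\{\nu\in A_q:\nu/q\in I\}-\rho(q)|I|\Big|\le\ep\,\rho(q)|I|.
\]
\end{theorem}

The exponent $-1$ is best possible.
In particular, for almost all $q$ the largest gap in $A_q$ is $q/\rho(q)^{1-o(1)}$, and the least element of $A_q$ is at most $q/\rho(q)^{1-\ep}$.

As in \cite{Hooley:roots,KS}, our only source of randomness is the modulus.
If two elements of $A_q$ agree modulo a prime $p\mid q$, then varying $p$ dilates their difference by the inverse of $p$.
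We control such dilations by Karatsuba's method for short Kloosterman sums \cite{Karatsuba}, using a theorem of Bourgain and Garaev \cite{BG}.
The moments are then sorted by the rank of a system of vectors, as in the work of Borgs, Chayes, Mertens, and Nair on random subset sums \cite{BCMN}.
The main difficulty comes from tuples which do not agree modulo enough large primes, since no dilation is available for them.
We bound their contribution by treating the components at four primes as arbitrary shifts, and proving a high moment estimate which is uniform in the shifts.

In Section~\ref{sec:moduli} we reduce to a model in which some prime factors of $q$ are independent random variables.
In Section~\ref{sec:kloosterman} we prove the exponential sum estimate.
Section~\ref{sec:relations} contains the linear algebra and the proof of Theorem~\ref{thm:arcs}.
Theorems~\ref{thm:gaps} and~\ref{thm:main} are proved in Section~\ref{sec:proof}.

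\section{Typical moduli and the labelling of $A_q$}\label{sec:moduli}

Throughout the paper $X$ is large, $e(t):=\exp(2\pi it)$, and $\|t\|$ is the distance from $t$ to the nearest integer.
In a fraction $\bar n/m$ the bar denotes the inverse modulo $m$. We set
\[
	\cL:=\log X,\qquad \ell:=\log\cL,\qquad z:=\exp(\ell^2),\qquad H:=\exp(\ell^{3/2}),\qquad\Delta:=\ell^{-2}.
\]
Both $z$ and $H$ exceed any fixed power of $\cL$.
Implied constants may depend on the sets $A_{p^v}$ and on fixed parameters such as $r$, $U$, and $\ep$.

\subsection{Regular moduli}
We use four disjoint ranges $I_1,\dots,I_4$ of primes. They are defined by the condition that $\log p$ lies in
\[
	(\cL^{0.96},\cL^{0.97}],\qquad(\cL^{0.97},\cL^{0.98}],\qquad(\cL^{0.5},\cL^{0.6}],\qquad(\cL^{0.6},\cL^{0.7}],
\]
respectively.
A \emph{cell} is the set of primes which lie in a given range $I_t$, lie in a given interval $(P/(1+\Delta),P]$ with $P$ a power of $1+\Delta$, and have a given value of $\rho(p)\ge1$.
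We call $P$ the \emph{height} of the cell.
The cell is \emph{thick} if it contains at least $\Delta^2P/\log P$ primes.

Let $c_1:=\delta/200$. We say that an integer $q$ with $\rho(q)\ge1$ is \emph{regular} if the following conditions hold.
\begin{enumerate}
	\item[(R1)] We have $q=q_0p_1\cdots p_k$ with $k\le 2d\ell$, where the $p_j$ are distinct primes exceeding $z$. The factor $q_0$ has no prime factor exceeding $z$, has at most $\ell^{1/2}$ distinct prime factors, and satisfies $\log q_0\le\ell^3$.
	\item[(R2)] Each range $I_t$ contains at least $c_1\ell$ of the primes $p_j$ with $\rho(p_j)\ge2$.
	\item[(R3)] The primes $p_j$ in $I_1\cup\dots\cup I_4$ lie in distinct thick cells.
\end{enumerate}

Let $g$ be either $\rho$ or the indicator function of $\{q:\rho(q)\ge1\}$, and let $T(X):=\sum_{q\le X}g(q)$.

\begin{lemma}\label{lem:regular}
We have $T(2X)\ll T(X)$, and the $q\le X$ which are not regular contribute $o(T(X))$ to $T(X)$.
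\end{lemma}

\begin{proof}
If $h$ is multiplicative and $0\le h(p^v)\le C$ for all prime powers, then Theorem~01 of \cite{HT} gives
\begin{equation}\label{eq:HT}
	\sum_{n\le Y}h(n)\ll_C\frac Y{\log Y}\exp\Big(\sum_{p\le Y}\frac{h(p)}p\Big),\qquad Y\ge2.
\end{equation}
For $h=g$ there is a matching lower bound.
Let $y=X^{1/K}$, and give each squarefree $y$-smooth integer $n$ the weight $g(n)/n$.
The weighted mean of $\log n$ is $O(\log y)$.
Hence, if $K$ is a large constant, the $n\le X^{1/3}$ carry at least half of the total weight $\prod_{p\le y}(1+g(p)/p)$.
By \eqref{eq:hyp}, each such $n$ can be multiplied by $\gg X/(n\cL)$ primes $p\in(X^{1/2},X/n]$ with $g(p)\ge1$. Therefore
\begin{equation}\label{eq:T}
	T(X)\asymp\frac X\cL\exp\Big(\sum_{p\le X}\frac{g(p)}p\Big),
\end{equation}
which proves the first assertion.

Now choose $q\le X$ with probability $g(q)/T(X)$.
For a set $\mathcal P$ of primes, let $\omega_{\mathcal P}(q)$ be the number of its elements dividing $q$.
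By \eqref{eq:HT} and \eqref{eq:T}, for fixed $\lambda>0$ the mean of $\lambda^{\omega_{\mathcal P}(q)}$ is
\[
	\ll\exp\Big((\lambda-1)\sum_{p\in\mathcal P,\ p\le X}\frac{g(p)}p\Big).
\]
With $\lambda=2$, Markov's inequality gives the two bounds on numbers of prime factors in (R1), with probability $1-o(1)$.
By \eqref{eq:hyp} and partial summation, the sum of $1/p$ over $p\in I_t$ with $\rho(p)\ge2$ is at least $\delta\ell/100-O(1)$.
With $\lambda=1/2$, it follows that (R2) fails with probability $O((2/e)^{c_1\ell})$.

The same two estimates show that, for $m\le X^{1/2}$, the probability that $m\mid q$ and $(m,q/m)=1$ is $O(g(m)/m)$.
They also show that the probability that $p^v\parallel q$ for some $p^v>X^{1/2}$ with $v\ge2$ is $O(X^{-1/5})$.
Outside this last event, $\log q_0$ has mean $O(\log z)$, and the square of a prime exceeding $z$ divides $q$ with probability $O(1/z)$.
This gives the rest of (R1).

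The sum of $1/p$ over the cells which are not thick is $\ll\Delta^2\sum_P1/\log P\ll\Delta\ell$.
The sum of $1/p$ over a single cell is $O(\Delta)$, so the sum of $1/(pp')$ over pairs of primes in a common cell is also $O(\Delta\ell)$.
Since $\Delta\ell=o(1)$, we obtain (R3).
\end{proof}

The \emph{class} of a regular $q\le X$ consists of the integers obtained by replacing each $p_j\in I_1\cup\dots\cup I_4$ with an arbitrary prime in the same cell.
All members of a class are regular, have the same value of $\rho$, and are at most $(1+\Delta)^kX\le2X$.
Distinct classes are disjoint.
By Lemma~\ref{lem:regular}, a property holds for almost all $q$ if it fails for a proportion $o(1)$ of each class, uniformly in the class.

From now on we fix a class and choose $q$ uniformly at random in it.
Thus the primes $p_j$ in the four ranges are independent and uniform in their cells, while $q_0$ and the other $p_j$ are fixed.
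We write $\P$ and $\E$ for probability and expectation. All estimates will be uniform in the class.
The numbers $\rho:=\rho(q)$ and $d_j:=\rho(p_j)$ are constant, and by (R1) and (R2) we have
\begin{equation}\label{eq:sizes}
	\cL^{c_1}\le\rho\le\cL^{O(1)},\qquad\rho(q_0)=\cL^{o(1)},\qquad k=\cL^{o(1)}.
\end{equation}

\subsection{Labels and vectors}
List the elements of $A_{p_j}$ in increasing order as $\nu_j(1),\dots,\nu_j(d_j)$.
The set of \emph{labels} is
\[
	\cX:=A_{q_0}\times\prod_{j=1}^k\{1,\dots,d_j\}.
\]
It does not depend on the choice of $q$ in the class.
By the Chinese remainder theorem, as $x=(x(0),x(1),\dots,x(k))$ runs through $\cX$, the point
\begin{equation}\label{eq:def-theta}
	\theta(x):=\frac{x(0)\,\bar{q/q_0}}{q_0}+\sum_{j=1}^k\frac{\nu_j(x(j))\,\bar{q/p_j}}{p_j}\in\R/\Z
\end{equation}
runs once through the points $\nu/q$ with $\nu\in A_q$.

The elements of $A_{p_j}$ may satisfy linear relations with small coefficients, and we need to record these.
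Let $\Lambda_j\subseteq\Q^{d_j}$ be the subspace spanned by the integer vectors $(h_a)$ with
\begin{equation}\label{eq:short-relation}
	\max_a|h_a|\le H,\qquad\sum_ah_a\nu_j(a)\equiv0\pmod{p_j}.
\end{equation}
Let $V_j:=\Q^{d_j}/\Lambda_j$, and let $v_j(a)\in V_j$ be the image of the unit vector $\mathbf e_a$.

The vectors $v_j(1),\dots,v_j(d_j)$ are distinct.
Indeed, suppose that $\mathbf e_a-\mathbf e_{a'}\in\Lambda_j$.
By Cramer's rule, $N(\mathbf e_a-\mathbf e_{a'})$ is an integer combination of vectors \eqref{eq:short-relation} for some integer $1\le N\le d!\,H^d<z$.
Thus $p_j$ divides $N(\nu_j(a)-\nu_j(a'))$, which forces $a=a'$.

Let $S_j:=\{v_j(1),\dots,v_j(d_j)\}$ and $V:=\bigoplus_jV_j$. For $x,y\in\cX$ we write
\[
	v(x):=\big(v_j(x(j))\big)_{1\le j\le k}\in V,\qquad v(x,y):=v(x)-v(y),\qquad\theta(x,y):=\theta(x)-\theta(y).
\]
Note that $v(x)=v(y)$ if and only if $x$ and $y$ agree at every index $j\ge1$.

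A \emph{frame} is a set $F=\{j_1,j_2,j_3,j_4\}$ of indices with $p_{j_t}\in I_t$ for each $t$.
We write $\E_F$ and $\P_F$ for averages over these four primes, with all the other primes held fixed.
If $x$ and $y$ agree on $F$, then $v(x,y)$ does not depend on these four primes.

Finally, let $\cX_F$ be the set of labels which take some fixed values, chosen arbitrarily, at the indices in $F\cup\{0\}$.
Using $v$, we identify $\cX_F$ with $\prod_{j\notin F}S_j$.
By \eqref{eq:def-theta}, the set $\theta(\cX)$ is a disjoint union of translates of $\theta(\cX_F)$, one for each choice of values on $F\cup\{0\}$.
The number of translates is
\begin{equation}\label{eq:translates}
	\rho/\#\cX_F\le d^4\rho(q_0)=\cL^{o(1)}.
\end{equation}

\section{Short Kloosterman sums}\label{sec:kloosterman}

In this section we show that linear independence of the vectors $v(x,y)$ implies approximate independence of the points $\theta(x,y)$, for labels which agree on a frame.

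Let $J_\kappa(N,m)$ denote the number of solutions of
\[
	\bar n_1+\dots+\bar n_\kappa\equiv\bar n_{\kappa+1}+\dots+\bar n_{2\kappa}\pmod m,\qquad1\le n_i\le N,\quad(n_i,m)=1.
\]
Bourgain and Garaev \cite[Theorem 1]{BG} proved that for any modulus $m$, any $\kappa\ge1$, and $3\le N<m$, we have
\begin{equation}\label{eq:BG}
	J_\kappa(N,m)\le(2\kappa)^{90\kappa^3}(\log N)^{4\kappa^2}\left(\frac{N^{2\kappa-1}}m+1\right)N^\kappa.
\end{equation}
When $\kappa=1$, the bound $J_1(N,m)\le(N/m+1)N$ is trivial and holds for all $N$.

\begin{lemma}\label{lem:kloosterman}
Let $F$ be a frame and let $u:=\prod_{j\in F}p_j$.
Suppose that $z<m\le2X$, that $(a,m)=1$, and that no prime in the four cells of $F$ divides $m$.
Then for every fixed $A>0$ we have
\[
	\E_F\,e\left(\frac{a\bar u}m\right)\ll\cL^{-A}.
\]
\end{lemma}

\begin{proof}
Let $n_1$ and $n_2$ be independent random integers coprime to $m$, and let $\kappa_1,\kappa_2\ge1$.
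Let $\gamma_i$ be the probability that two independent sums, each of $\kappa_i$ independent copies of $\bar n_i$, are congruent modulo $m$.
We first recall Karatsuba's inequality
\begin{equation}\label{eq:holder}
	\left|\E\,e(a\bar n_1\bar n_2/m)\right|^{2\kappa_1\kappa_2}\le m\gamma_1\gamma_2.
\end{equation}
To prove it, apply H\"older's inequality in $n_1$ with exponent $\kappa_2$, and then in the resulting copies of $n_2$ with exponent $\kappa_1$.
This bounds the $\kappa_1\kappa_2$-th power of the absolute value by
\[
	\Big|\sum_{s_1,s_2\bmod m}\alpha_1(s_1)\alpha_2(s_2)\,e(as_1s_2/m)\Big|,
\]
where $|\alpha_i(s)|$ is at most the probability that the $\kappa_i$-fold sum equals $s$.
By Cauchy's inequality and orthogonality, this is at most $(m\gamma_1\gamma_2)^{1/2}$.

Let $P_t$ be the height of the cell of $p_{j_t}$. This cell contains at least $P_t/\cL^2$ primes.
For $i=1,2$ we will take either
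\[
	(n_i,N_i)=(p_{j_i},P_i)\qquad\text{or}\qquad(n_i,N_i)=(p_{j_i}p_{j_{i+2}},P_iP_{i+2}).
\]
Any unused prime is held fixed and absorbed into $a$.
In both cases $n_i$ is uniform on a set of at least $N_i/\cL^4$ integers in $[1,N_i]$, so
\begin{equation}\label{eq:gamma}
	\gamma_i\le\cL^{8\kappa_i}N_i^{-2\kappa_i}J_{\kappa_i}(N_i,m).
\end{equation}

If $\log m\le\cL^{0.9}$, we make the first choice with $\kappa_1=\kappa_2=1$.
Then $\gamma_i\le2\cL^8/m$, and the lemma follows from \eqref{eq:holder} because $m>z$.

Suppose that $\log m>\cL^{0.9}$.
We claim that, for one of the two choices of $N_i$, the distance from $\frac12\log m$ to every integer multiple of $\log N_i$ is at least $\frac13\cL^{1/2}$.
Otherwise there are positive integers $s,s'\le\cL^{0.04}$ with
\[
	\left|s\log P_i-s'(\log P_i+\log P_{i+2})\right|<\tfrac23\cL^{1/2}.
\]
Since $s'\log P_{i+2}\ll\cL^{0.74}$ and $\log P_i>\cL^{0.96}$, we must have $s=s'$.
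This contradicts $\log P_{i+2}>\cL^{1/2}$, and the claim follows.

Make this choice, and let $\kappa_i:=\lceil\log m/(2\log N_i)\rceil\le\cL^{0.04}$.
Note that $N_i<m$ if $\kappa_i\ge2$. By \eqref{eq:BG} and \eqref{eq:gamma},
\[
	m^{1/2}\gamma_i\le\exp\left(O(\cL^{0.13})\right)\left(\frac{N_i^{\kappa_i-1}}{m^{1/2}}+\frac{m^{1/2}}{N_i^{\kappa_i}}\right)\le\exp\left(-\tfrac14\cL^{1/2}\right).
\]
Now \eqref{eq:holder} bounds the expectation by $\exp(-\frac14\cL^{0.42})$.
\end{proof}

We say that a smooth function $\psi$ on $(\R/\Z)^s$ is \emph{tame} if its partial derivatives of order $n$ are $O_n(\rho^n)$ for each $n\ge0$.
The function $U_\rho$ in \eqref{eq:def-corr} is tame.
By integration by parts and \eqref{eq:sizes}, the Fourier coefficients of a tame function satisfy
\begin{equation}\label{eq:tame}
	\sum_{h\in\Z^s}|\widehat\psi(h)|\le\cL^{O(1)},\qquad\qquad\sum_{|h_1|+\dots+|h_s|>H}|\widehat\psi(h)|\ll\cL^{-A}
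\end{equation}
for every fixed $A$.

\begin{proposition}\label{prop:independence}
Fix $s\ge1$ and $A,L>0$. Let $F$ be a frame, and fix the primes $p_j$ with $j\notin F$.
For $1\le i\le s$, let $x_i$ and $y_i$ be labels which agree on $F$.
\begin{enumerate}
	\item[\textup{(i)}] If $h\in\Z^s$ satisfies $\sum|h_i|\le H$ and $\sum h_iv(x_i,y_i)\neq0$, then
	\[
		\E_F\,e\Big(\sum_ih_i\theta(x_i,y_i)\Big)\ll\cL^{-A}.
	\]
	\item[\textup{(ii)}] If the vectors $v(x_i,y_i)$ are linearly independent and $\psi$ is tame, then
	\[
		\E_F\,\psi\big(\theta(x_1,y_1),\dots,\theta(x_s,y_s)\big)=\int_{(\R/\Z)^s}\psi+O(\cL^{-A}).
	\]
	\item[\textup{(iii)}] If the vectors $v(x_i,y_i)$ span a space of dimension $s'$, then uniformly in $\beta\in(\R/\Z)^s$,
	\[
		\P_F\big(\|\theta(x_i,y_i)-\beta_i\|\le L/\rho\text{ for all }i\big)\ll\rho^{-s'}.
	\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u$ be as in Lemma~\ref{lem:kloosterman}, so that $Q:=q/u$ is fixed. Put
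\[
	b_0:=\sum_ih_i\big(x_i(0)-y_i(0)\big),\qquad b_j:=\sum_ih_i\big(\nu_j(x_i(j))-\nu_j(y_i(j))\big).
\]
Then $b_j=0$ for $j\in F$. By \eqref{eq:def-theta} we have $\sum h_i\theta(x_i,y_i)=a\bar u/m$ in $\R/\Z$, where
\[
	\frac am=\frac{b_0\,\bar{Q/q_0}}{q_0}+\sum_{j\notin F}\frac{b_j\,\bar{Q/p_j}}{p_j}
\]
in lowest terms.
The $j$-th component of $\sum h_iv(x_i,y_i)$ is nonzero for some $j\notin F$.
It is the image of an integer vector whose entries are at most $H$ in absolute value, so $p_j\nmid b_j$ by the definition of $\Lambda_j$.
Hence $p_j\mid m$, and $m>z$.
Since $m\mid Q$, condition (R3) shows that $m$ has no prime factor in the cells of $F$.
Thus (i) follows from Lemma~\ref{lem:kloosterman}.

Part (ii) follows from (i) and \eqref{eq:tame} by Fourier expansion.
For (iii), keep $s'$ pairs whose vectors are independent, and apply (ii) to a tame majorant with integral $O(\rho^{-s'})$.
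\end{proof}

\section{Linear relations and the proof of Theorem \ref{thm:arcs}}\label{sec:relations}

In this section we count the tuples of labels whose vectors are linearly dependent.
In the two lemmas, $q$ is fixed and $S$ is the product of the sets $S_j$ over some subset of $\{1,\dots,k\}$, regarded as a subset of $V$.
The first lemma shows that few linear relations can occur.

\begin{lemma}\label{lem:coefficients}
Fix $D,s\ge0$, and let $w_1,\dots,w_D\in V$.
There is a set $\mathcal C\subseteq\Q^{D+s}$ of size $\cL^{o(1)}$, uniformly in the $w_i$, with the following property.
Suppose that $y,y_1,\dots,y_s\in S-S$, that $w_1,\dots,w_D,y_1,\dots,y_s$ are linearly independent, and that $y$ lies in their span.
Then the coefficient vector of $y$ belongs to $\mathcal C$.
\end{lemma}

\begin{proof}
A subspace of $V$ of dimension $D+s$ projects injectively into the sum of some $D+s$ or fewer of the $V_j$.
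The coefficients of $y$ are determined by these indices $j$ together with the corresponding components of $y,y_1,\dots,y_s$.
This leaves $O(k^{D+s})$ possibilities.
\end{proof}

Fix $r\ge2$ and $B\ge1$, and let $n:=Br$.
We regard an element $\mathbf x=(x_{b,i})$ of $S^n$ as $B$ \emph{blocks} of $r$ entries each, so that $1\le b\le B$ and $1\le i\le r$.
Its \emph{differences} are the $n-B$ vectors $x_{b,i}-x_{b,1}$ with $i\ge2$.
For a subspace $W\subseteq V$, let $\rk_W(\mathbf x)$ be the dimension of their span in $V/W$, and write $\rk(\mathbf x)$ when $W=0$.
We say that $\mathbf x$ is \emph{flat} at $j$ if all of its differences have $j$-th component zero.

\begin{lemma}\label{lem:count}
Let $J$ be a set of at least $c_1\ell-1$ indices which occur in the product $S$ and satisfy $d_j\ge2$.
There is a constant $c_2>0$, depending only on $d$, $\delta$, and $n$, for which the following hold.
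\begin{enumerate}
	\item[\textup{(i)}] Uniformly for subspaces $W$ of bounded dimension, the sum of $\rho^{-\rk_W(\mathbf x)}$ over those $\mathbf x\in S^n$ which are flat at no $j\in J$ is at most $\rho^B\cL^{-c_2+o(1)}$.
	\item[\textup{(ii)}] The sum of $\rho^{-\rk(\mathbf x)}$ over those $\mathbf x\in S^n$ which have $\rk(\mathbf x)<n-B$, and which have distinct entries within each block, is at most $\rho^B\cL^{-c_2+o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In part (ii) we put $W=0$.
Given $\mathbf x$ with $\rk_W(\mathbf x)=s$, choose $s$ positions whose differences are independent modulo $W$.
Call these positions, together with the $B$ positions $(b,1)$, \emph{free}.
Each remaining entry is given by a formula
\begin{equation}\label{eq:scheme}
	x_{b,i}=x_{b,1}+w+\sum_{\substack{(b',i')\text{ free}\\ i'\ge2}}c_{b',i'}\,(x_{b',i'}-x_{b',1}),\qquad w\in W,
\end{equation}
where $w$ and the coefficients depend on $(b,i)$.
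By Lemma~\ref{lem:coefficients}, applied to a basis of $W$, there are $\cL^{o(1)}$ possibilities for the free positions and the formulas.
Fix one of them.

The tuple is now determined by its free entries, and \eqref{eq:scheme} can be read one component at a time.
We claim that for each $j\in J$, at least one of the $d_j^{s+B}$ choices for the $j$-th components of the free entries cannot occur.
Granting this, the number of tuples is at most
\[
	(\#S)^{s+B}(1-d^{-n})^{\#J}\ll\rho^{s+B}\cL^{-c_2},\qquad c_2:=c_1d^{-n},
\]
and the lemma follows.

In case (i), suppose first that every $w$ in \eqref{eq:scheme} has $j$-th component zero.
If all the free entries had the same $j$-th component, then $\mathbf x$ would be flat at $j$, so this choice cannot occur.
Suppose instead that some $w$ has $j$-th component $w_j\ne0$.
Since $S_j$ is a finite subset of a rational vector space, there is some $\sigma\in S_j$ with $\sigma+w_j\notin S_j$.
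The free entries then cannot all have $j$-th component $\sigma$.

In case (ii) there is at least one formula \eqref{eq:scheme}.
It expresses $x_{b,i}$ as a linear combination of the free entries, in which the coefficients from block $b$ sum to $1$.
If only one coefficient were nonzero, then $x_{b,i}$ would equal another entry of block $b$.
So there are two free entries with nonzero coefficients, say $c$ and $c'$.
In a rational vector space we have
\[
	\#(cS_j+c'S_j)\ge2d_j-1>d_j.
\]
Hence some choice of $j$-th components produces a value outside $S_j$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arcs}]
Let $K:=\rho^{\ep/2}$.
Fix a smooth function $\eta\ge0$ supported in $[-1,1]$ with integral $1$, and put
\[
	\psi(t):=\sum_{m\in\Z}\eta\left(\frac{\rho(t+m)}K\right).
\]
This function is tame and has integral $K/\rho$.
Fix a frame $F$, the primes outside $F$, and a label $x_*\in\cX_F$. For $\beta\in\R/\Z$, define
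\[
	N(\beta):=\sum_{x\in\cX_F}\psi\big(\theta(x,x_*)-\beta\big),\qquad\mu:=\frac K\rho\,\#\cX_F.
\]
By \eqref{eq:sizes} and \eqref{eq:translates} we have $\mu=\rho^{\ep/2+o(1)}$.
We will show that, for a sufficiently large fixed even integer $M$,
\begin{equation}\label{eq:central-moment}
	\E_F\,(N(\beta)-\mu)^M\ll\mu^M\rho^{-4}
\end{equation}
uniformly in $\beta$. The left-hand side equals
\[
	\sum_{x_1,\dots,x_M\in\cX_F}\E_F\prod_{i=1}^M\Big(\psi\big(\theta(x_i,x_*)-\beta\big)-\frac K\rho\Big).
\]

Write $y_i:=v(x_i,x_*)$.
In the Fourier expansion of the product, every frequency $h$ which occurs has all of its entries nonzero.
If some $y_i$ is not in the span of the others, then $\sum h_iy_i\ne0$ for all such $h$.
By Proposition~\ref{prop:independence}(i) and \eqref{eq:tame}, these tuples contribute $O(\cL^{-A})$ for every $A$.

In each remaining tuple, every $y_i$ lies in the span of the others.
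Let $s<M$ be the rank, and reorder so that $y_1,\dots,y_s$ are independent.
We bound the last $M-s$ factors by $O(1)$, and replace the minus sign by a plus sign in the first $s$ factors.
Proposition~\ref{prop:independence}(ii) then shows that the expectation is $O((K/\rho)^s)$.
By Lemma~\ref{lem:coefficients} we may fix the relations
\[
	y_i=\sum_{l\le s}c_{il}\,y_l,\qquad s<i\le M,
\]
at the cost of a factor $\cL^{o(1)}$.
The tuples with these relations contribute $O(\mu^s\pi)$, where $\pi$ is the proportion of $(x_1,\dots,x_s)\in\cX_F^s$ which extend to such a tuple.

Let $D:=\lceil10/\ep\rceil$. If $M-s\ge D$, then $\mu^s\le\mu^M\rho^{-5+o(1)}$, which is enough.
Suppose that $M-s<D$.
Each $y_l$ with $l\le s$ lies in the span of the other $y_i$, so it occurs with a nonzero coefficient in some relation.
Hence one relation has at least $M/D-1$ nonzero coefficients.
For each $j\notin F$, this relation confines the sum $\sum_lc_{il}\,v_j(x_l(j))$ to a set of at most $d$ values.

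We use the Kolmogorov--Rogozin inequality \cite{Rogozin} in the following form.
A sum of $m$ independent real random variables, none of which has an atom of mass greater than $1/2$, has atoms of mass $O(m^{-1/2})$, with an absolute constant.
We apply this after composing with a linear functional which is injective on $S_j$.
When $d_j\ge2$, it shows that the condition at $j$ holds for a proportion $O(d(M/D-1)^{-1/2})$ of the choices of $x_1(j),\dots,x_s(j)$.
There are at least $c_1\ell$ such indices $j\notin F$, and the choices at different indices are independent.
Since $\log\rho\ll\ell$, we have $\pi\le\rho^{-5}$ once $M$ is large enough. This proves \eqref{eq:central-moment}.

By Markov's inequality, with probability $1-O(\ell^M\rho^{-2})$ we have $|N(\beta)-\mu|\le\mu/\ell$ for all $\beta\in\rho^{-2}\Z/\Z$.
Since $N'(\beta)\ll\rho^2$, it follows that $N(\beta)=(1+o(1))\mu$ uniformly for all $\beta\in\R/\Z$.
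Summing over the translates of $\theta(\cX_F)$ which make up $\theta(\cX)$, we obtain
\[
	\sum_{\nu\in A_q}\psi(\nu/q-\beta)=(1+o(1))K
\]
uniformly in $\beta$.
Now integrate over the arc $I$, first lengthened and then shortened by $K/\rho$ at each end. This gives
\[
	\#\{\nu\in A_q:\nu/q\in I\}=(1+o(1))\rho|I|+O(K),
\]
which proves the theorem.
\end{proof}

\section{Proof of Theorems \ref{thm:gaps} and \ref{thm:main}}\label{sec:proof}

Fix $r$ and $U$ as in Theorem~\ref{thm:main}, and suppose that $U$ is supported in $[-L,L]^{r-1}$. Define
\[
	R^*:=\frac1\rho\sum_{\substack{x_1,\dots,x_r\in\cX\\ v(x_1),\dots,v(x_r)\text{ distinct}}}U_\rho\big(\theta(x_2,x_1),\dots,\theta(x_r,x_1)\big).
\]
We first check that the terms omitted from \eqref{eq:def-corr} are harmless.

\begin{lemma}\label{lem:separated}
With probability $1-o(1)$ we have $R_r(q;U)=R^*$.
\end{lemma}

\begin{proof}
If the two sums differ, then $\|\theta(x,y)\|\le2L/\rho$ for two distinct labels which differ only at the index $0$.
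The point $\theta(x,y)$ then depends on the labels only through $x(0)$ and $y(0)$.
Fix these, and fix all the primes except one prime $p\in I_1$.
Then $\theta(x,y)=a\bar p/m$, where $a$ and $m$ are fixed, $(a,m)=1$, $m>1$, and $m\mid q_0$.

The inequality confines $p$ to at most $4Lm/\rho$ reduced residue classes modulo $m$.
The cell of $p$ is thick and $\log m\le\ell^3$.
By the Brun--Titchmarsh inequality, each residue class has probability $O(1/(\Delta\varphi(m)))$.
So the inequality holds with probability at most $\cL^{o(1)}/\rho$.
Summing over the $\rho(q_0)^2$ choices of $x(0)$ and $y(0)$ and using \eqref{eq:sizes}, we obtain the lemma.
\end{proof}

The main step is the evaluation of the moments of $R^*$.

\begin{proposition}\label{prop:moments}
For each fixed $B\ge1$ we have
\[
	\E\,(R^*)^B=\Big(\int_{\R^{r-1}}U\Big)^B+o(1).
\]
\end{proposition}

\begin{proof}
Let $n:=Br$. We apply the terminology of Section~\ref{sec:relations} to tuples $\mathbf x=(x_{b,i})\in\cX^n$ through the map $v$.
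Call $\mathbf x$ \emph{admissible} if the vectors $v(x_{b,i})$ are distinct within each block. Then
\begin{equation}\label{eq:moment-expansion}
	\E\,(R^*)^B=\rho^{-B}\sum_{\mathbf x\text{ admissible}}\E\,\Phi(\mathbf x),
\end{equation}
where
\[
	\Phi(\mathbf x):=\prod_{b=1}^BU_\rho\big(\theta(x_{b,2},x_{b,1}),\dots,\theta(x_{b,r},x_{b,1})\big).
\]
Call $\mathbf x$ \emph{framed} if it is flat at every index of some frame.
Whether $\mathbf x$ is admissible, and whether it is framed, depend only on the labels and not on $q$.

Let $J_t$ be the set of $j$ with $p_j\in I_t$ and $d_j\ge2$, so that $\#J_t\ge c_1\ell$ by (R2).
If $\mathbf x$ is not framed, then for some $t$ it is flat at no index of $J_t$.
The proportion of such tuples is at most $4(1-d^{-n})^{c_1\ell}$.
The proportion which are not admissible is $O(\rho(q_0)/\rho)$.
Thus $(1+o(1))\rho^n$ tuples are both admissible and framed.

Suppose first that $\mathbf x$ is framed, and choose a frame $F$ on which it is flat.
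The rank $\rk(\mathbf x)$ depends only on the primes outside $F$.
If it equals $n-B$, then Proposition~\ref{prop:independence}(ii) evaluates $\E_F\Phi(\mathbf x)$.
Otherwise Proposition~\ref{prop:independence}(iii) gives $\E_F|\Phi(\mathbf x)|\ll\rho^{-\rk(\mathbf x)}$.
Averaging over the remaining primes, we find that
\[
	\E\,\Phi(\mathbf x)=\rho^{B-n}\Big(\int U\Big)^B+O\Big(\cL^{-A}+\E\big[\mathbf 1_{\rk(\mathbf x)<n-B}\,\rho^{-\rk(\mathbf x)}\big]\Big).
\]
We sum this over the admissible framed tuples.
For each $q$, we bound the sum of the last term by Lemma~\ref{lem:count}(ii), with $S=\prod_{j=1}^kS_j$ and $J=J_1$.
The values at the index $0$ contribute a further factor $\rho(q_0)^n=\cL^{o(1)}$.
Hence the framed tuples contribute $(\int U)^B+o(1)$ to \eqref{eq:moment-expansion}.

It remains to show that, for each $t$, the tuples which are flat at no index of $J_t$ contribute $o(1)$.
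Fix any frame $F$ and the primes outside it, and put $J:=J_t\setminus F$.
Let $\mathcal Y$ be the set of tuples in $\cX_F^n$ which are flat at no index of $J$.
For $\beta=(\beta_{b,i})\in(\rho^{-1}\Z/\Z)^{n-B}$, define
\[
	Z(\beta):=\#\left\{\mathbf x\in\mathcal Y:\ \|\theta(x_{b,i},x_{b,1})-\beta_{b,i}\|\le\frac{L+1}\rho\text{ for all }b\text{ and all }i\ge2\right\}.
\]
Group the tuples in $\cX^n$ according to their values on $F\cup\{0\}$.
By \eqref{eq:translates} there are $\cL^{o(1)}$ groups.
If we replace these values by the ones which define $\cX_F$, then each $\theta(x_{b,i},x_{b,1})$ changes by an amount which depends only on the group and on $q$.
Rounding these amounts to multiples of $1/\rho$, we obtain, for every $q$,
\begin{equation}\label{eq:max}
	\sum_{\substack{\mathbf x\in\cX^n\\ \text{flat at no }j\in J_t}}|\Phi(\mathbf x)|\le\cL^{o(1)}\max_\beta Z(\beta).
\end{equation}

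The maximizing $\beta$ may depend on the primes in $F$, so we estimate a high moment of $Z(\beta)$ for each fixed $\beta$.
Let $M$ be a fixed positive integer.
Given $\mathbf x^1,\dots,\mathbf x^M\in\mathcal Y$, let $W_l$ be the span of the differences of $\mathbf x^1,\dots,\mathbf x^l$, with $W_0=0$.
All labels in $\cX_F$ agree on $F$, so Proposition~\ref{prop:independence}(iii) gives
\[
	\E_F\,Z(\beta)^M\ll\sum_{\mathbf x^1,\dots,\mathbf x^M\in\mathcal Y}\rho^{-\dim W_M}
	=\sum_{\mathbf x^1,\dots,\mathbf x^M\in\mathcal Y}\ \prod_{l=1}^M\rho^{-\rk_{W_{l-1}}(\mathbf x^l)}.
\]
We sum over $\mathbf x^M$, then over $\mathbf x^{M-1}$, and so on.
At each step we apply Lemma~\ref{lem:count}(i) with $S=\prod_{j\notin F}S_j$, noting that $\dim W_l\le Mn$. This gives
\[
	\E_F\,Z(\beta)^M\le\big(\rho^B\cL^{-c_2+o(1)}\big)^M.
\]
There are at most $\rho^n$ values of $\beta$, so
\[
	\E_F\max_\beta Z(\beta)\le\Big(\sum_\beta\E_F\,Z(\beta)^M\Big)^{1/M}\le\rho^{B+n/M}\cL^{-c_2+o(1)}.
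\]
The constant $c_2$ does not depend on $M$.
By \eqref{eq:sizes}, we can therefore choose $M$ so that $\rho^{n/M}\le\cL^{c_2/2}$.
The expectation of \eqref{eq:max} is then $o(\rho^B)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition~\ref{prop:moments} with $B=1$ and $B=2$ shows that $\E\,(R^*-\int U)^2=o(1)$.
By Chebyshev's inequality and Lemma~\ref{lem:separated}, we have $|R_r(q;U)-\int U|\le\ep$ with probability $1-o(1)$, uniformly in the class.
The theorem follows from the reduction in Section~\ref{sec:moduli}.
\end{proof}

We deduce the gap distribution by the usual inclusion--exclusion argument (compare \cite{KR}).
It applies to any sets satisfying \eqref{eq:hyp}.

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
Fix $t>0$. By \eqref{eq:sizes} we may assume that $\rho>t$.
Let $N_i$ be the number of normalized roots in the arc $(\theta_i,\theta_i+t/\rho]$.
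For each $s\ge1$ we have
\[
	\frac1\rho\sum_{i=1}^\rho\binom{N_i}s=\frac1{s!}\,R_{s+1}\big(q;\mathbf 1_{(0,t]^s}\big).
\]
We approximate the indicator function from above and below by smooth functions and apply Theorem~\ref{thm:main}.
This shows that the right-hand side tends to $t^s/s!$ in probability.

The number $1-G_q(t)$ is the proportion of $i$ with $N_i=0$.
By the Bonferroni inequalities, it lies between any two consecutive partial sums of
\[
	\sum_{s\ge0}(-1)^s\,\frac1\rho\sum_{i=1}^\rho\binom{N_i}s.
\]
Hence $1-G_q(t)$ tends to $e^{-t}$ in probability.
Since $G_q$ and $1-e^{-t}$ are distribution functions and the latter is continuous, the convergence is uniform in $t$.
\end{proof}

\end{document}
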